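\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ms}{\mathscr}
\newcommand{\D}{\mathbf D}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rhom}{RHom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\title{Moduli of complexes on algebraic stacks}
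\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to S$ be a separated pseudo-coherent morphism of algebraic stacks, for instance any separated morphism locally of finite type over a Noetherian base. We show that the relatively perfect complexes with proper support form a higher Artin stack locally of finite presentation over $S$, and that those without negative self-extensions form an ordinary Artin stack. The morphism need not be flat or proper, and its stabilizers need not be tame or finite. The same conclusions hold for stacks with a separated good moduli space. The proof replaces Artin's criterion by a criterion for an inverse limit of Artin stacks to be algebraic. In the separated case it also characterizes the bounded families of complexes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli of stable objects in a derived category are usually constructed inside one ambient stack, due to Lieblich \cite[Theorem 4.2.1]{lieblich}. Extending work of Inaba \cite{inaba}, he considered a proper flat morphism $X\to S$ of finite presentation between algebraic spaces, fppf-locally representable by schemes. He showed that the relatively perfect complexes on $X$ without negative self-extensions form an Artin stack. We remove the hypotheses of flatness, properness and representability, and the condition on self-extensions. The result, proved as \ref{T:main}, is the following.

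\begin{theorem}
Let $f:X\to S$ be a morphism of algebraic stacks satisfying one of the following conditions.
\begin{enumerate}
\item[(A)] $f$ is separated and pseudo-coherent.
\item[(B)] $S$ is a locally Noetherian scheme, $f$ is of finite type with affine diagonal, and $X$ has a good moduli space $\pi:X\to Y$ with $Y$ separated and of finite type over $S$.
\end{enumerate}
Then the stack $\ms D(X/S)$ of relatively perfect complexes with proper support is a higher Artin stack locally of finite presentation over $S$. The complexes with $\ext^i(E_s,E_s)=0$ for all $i<0$ and all points $s$ form an open substack. This substack is an Artin stack in the usual sense, and it has quasi-affine diagonal.
\end{theorem}

Pseudo-coherence holds if $f$ is flat and locally of finite presentation, and also if $f$ is locally of finite type and $S$ is locally Noetherian. When $f$ is not flat, its base changes and fibers are taken in the derived sense, as Lieblich anticipated. In case (B), a support is called proper if its image in $Y$ is proper. That case includes the semistable quotient stacks of geometric invariant theory for linearly reductive groups. It also includes all $\G_m$-gerbes, torsion or not, over separated spaces of finite type.

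In case (A) we prove more. If $S$ is affine and $X$ is quasi-compact, then the derived category of $X$ has a compact generator $G$, and bounding the numbers $\dim\ext^i(G_s,E_s)$ cuts out open substacks \emph{of finite presentation} (\ref{T:bounded}). For morphisms of algebraic spaces, separatedness is also necessary (\ref{P:converse}). Finally, ``quasi-affine'' cannot be improved to ``affine'', even on a smooth projective surface (\ref{E:diagonal}).

Several extensions of Lieblich's theorem precede this one. The Stacks Project \cite[Tag 0DLB]{stacks} treats all proper flat finitely presented morphisms of algebraic spaces. To\"en and Vaqui\'e \cite{tva} construct the higher and derived stack, and prove boundedness, for dg categories of finite type, hence for smooth proper schemes. Lowrey \cite{lowrey} constructs the higher stack for flat projective derived schemes. For proper flat algebraic stacks, Lim \cite{lim} proves the Grothendieck existence theorem as a first step towards the moduli stack. Halpern-Leistner and Preygel \cite{hlp} treat \emph{perfect} complexes on flat formally proper stacks. For sheaves, algebraicity is due to Hall \cite{hall} for separated morphisms, and to Alper, Hall and Rydh \cite{ahr} over a good moduli space. Our theorem brings complexes to the generality known for sheaves.

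\subsection{The structure of the proof}

In section \ref{S:problem} we show that the moduli problem commutes with filtered colimits of rings. In section \ref{S:modules} we construct $G$ and identify our complexes with the modules over $\Lambda=\rhom(G,G)$ that are perfect over the base. The algebra $\Lambda$ need not be smooth, proper or of finite type, so \cite{tva} does not apply to it. But $\Lambda$ is a filtered colimit of algebras to which \cite{tva} does apply, so our stack is an inverse limit of Artin stacks. In section \ref{S:algebraicity} we show that such a limit, if it commutes with filtered colimits, is a retract of a finite stage and is therefore algebraic. In case (B) there is usually no single generator, and we construct the retraction near a given point.

\subsection{Conventions}

Complexes are indexed cohomologically. Tensor products, pullbacks and pushforwards of complexes are derived. We write $\D(X)$ for the stable $\infty$-category of quasi-coherent complexes, and $\langle P\rangle$ for the thick subcategory generated by $P$. Test rings lie in a fixed universe and, except in \ref{C:derived}, are ordinary commutative rings.

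We freely use the following facts about quasi-compact quasi-separated stacks \cite[\S\S2--4]{hr}. A compact object $G$ is perfect, and $\rhom(G,-)$ has finite cohomological amplitude. A set of compact generators generates all compact objects as a thick subcategory, and it pulls back to such a set under an affine morphism. Pushforward along a concentrated morphism, such as a representable morphism or the map $\pi$ in (B), commutes with sums and flat base change and satisfies the projection formula.

\section{The moduli problem}\label{S:problem}

\subsection{Definitions}

For an affine scheme $T\to S$, let $X_T$ be the derived fiber product. It has the same topological space as the ordinary one. Everything below is smooth-local on $S$, so we take $S=\spec R$ and $T=\spec A$, and write $X_A$ for $X_T$.

A \emph{chart} is a smooth morphism $U=\spec B\to X$ together with a surjection $R[x]=R[x_1,\dots,x_n]\to B$. An object $E$ of $\D(X_A)$ is an $A$-module in $\D(X)$, or equivalently a compatible system of modules $E(U)$ over the dg rings $B\otimes_RA$.

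A module over a connective dg ring is \emph{pseudo-coherent} if, for every $m$, it receives a map from a perfect module with cone in $\D^{\le m}$. The morphism $f$ is \emph{pseudo-coherent} if it is locally of finite type and $B$ is a pseudo-coherent $R[x]$-module for every chart. We assume this from now on. It implies that $f$ is locally of finite presentation.

\begin{defn}
A complex $E\in\D(X_A)$ has \emph{amplitude in $[a,b]$} if $E\otimes_AN\in\D^{[a,b]}$ for every ordinary $A$-module $N$. It is \emph{relatively perfect} if on each chart it is pseudo-coherent and of finite amplitude.
\end{defn}

These conditions are smooth-local on $X_A$. For flat $f$ we recover the notion used in \cite{lieblich} and \cite{stacks}.

\begin{lem}\label{L:local}
\begin{enumerate}
\item Let $P\to Q$ be a map of connective dg rings with $Q$ pseudo-coherent over $P$. A $Q$-module is pseudo-coherent if and only if it is pseudo-coherent over $P$.
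\item A complex $E$ is relatively perfect if and only if $E(U)$ is a perfect $A[x]$-module for every chart in some covering of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare \cite[Tag 064Z]{stacks}. Necessity is clear. If a $Q$-module is pseudo-coherent over $P$, a shifted finite free $Q$-module maps onto its top cohomology. The cone is again pseudo-coherent over $P$ and has smaller top degree, and we iterate.

(2) By (1), we need only show that a pseudo-coherent $A[x]$-module of amplitude $[a,b]$ over $A$ is perfect. A polynomial ring in $n$ variables over a field has global dimension $n$. So the fibers of the module at the points of $\spec A[x]$ lie in degrees $[a-n,b]$, and it is represented by finite projective modules in those degrees.
\end{proof}

By Nakayama's lemma, the locus where a pseudo-coherent complex lies in $\D^{\le m}$ is open, is quasi-compact on each chart, and commutes with base change. The same holds for the complement of the support of a relatively perfect $E$. Moreover $\supp(E\otimes P)=\supp E\cap\supp P$ for perfect $P$. The next lemma is a form of \cite[Lemma 2.1.4]{lieblich}.

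\begin{lem}\label{L:gap}
Let $E\in\D(X_A)$ be pseudo-coherent and let $a\in\Z$. The set of points $x\in|X_A|$ at which $H^{a-1}(E_{f(x)})$ vanishes is open, is quasi-compact on each chart, and commutes with base change. On this set $\tau_{\ge a}E$ is relatively perfect, has amplitude $\ge a$, and commutes with base change.
\end{lem}

\begin{proof}
Represent $E(U)$ by a bounded above complex $Q^\bullet$ of finite free $A[x]$-modules. The condition says that $u:\coker(Q^{a-2}\to Q^{a-1})\to Q^a$ is injective on the fiber through $x$. By \cite[11.3.7]{ega} this holds on an open set, and $\coker u$ is $A$-flat there. The open set is quasi-compact because $u$ is defined over a Noetherian subring of $A$. On it, $\tau_{\ge a}Q^\bullet$ is a bounded complex of finitely presented $A$-flat modules, which gives the remaining claims.
\end{proof}

In particular, a relatively perfect $E$ has amplitude in $[a,b]$ if and only if all its fibers $E_s$ lie in $\D^{[a,b]}$. Indeed, in the latter case $\tau_{<a}E$ is pseudo-coherent with zero fibers, hence zero.

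\begin{defn}
Let $\ms D(A)=\ms D(X/S)(A)$ be the space of relatively perfect $E\in\D(X_A)$ whose support, with its reduced structure, is proper over $A$. In case (B) we require instead that the closed set $\pi(\supp E)\subset|Y_A|$ be proper over $A$. Let $\ms D^{[a,b]}$ be the subfunctor of complexes with amplitude in $[a,b]$. Let $\ms D_\gl$ be the subfunctor of \emph{gluable} complexes, those with $\ext^i_{X_s}(E_s,E_s)=0$ for all $i<0$ and all $s\in\spec A$.
\end{defn}

These functors are fpqc sheaves, since $\D(X_A)$ satisfies descent in $A$ and the conditions are local. The support of an object of $\ms D(A)$ is universally closed over $A$. Hence each of the following is an open condition on $\spec A$: having amplitude in $[a,b]$, being supported in a given open substack, and, for a map between two such objects, being an isomorphism.

\subsection{Finiteness properties}

Write $\D_p^{[a,b]}(X_A)$ for the $\infty$-category of relatively perfect complexes with amplitude in $[a,b]$, with no condition on supports.

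\begin{prop}\label{P:limit}
Suppose $X$ is quasi-compact, and is either separated or has affine diagonal. If $A=\varinjlim A_i$ is a filtered colimit of $R$-algebras, then
\[\varinjlim\D_p^{[a,b]}(X_{A_i})\to\D_p^{[a,b]}(X_A)\]
is an equivalence.
\end{prop}

\begin{proof}
The mapping spaces in these categories are $(b-a)$-truncated. Descent along a surjective chart therefore expresses each category as a fixed \emph{finite} limit of the corresponding categories on the \v Cech nerve, and finite limits commute with filtered colimits. If $X$ has affine diagonal, the nerve consists of affine schemes. If $X$ is separated, it consists of separated algebraic spaces, which have affine diagonal. So we may assume $X=\spec B$, with $R[x]\to B$ surjective.

Let $E_i$ and $F_i$ be objects over $A_i$. The mapping space between their base changes to $A_j$ is $\map_{B\otimes A_i}(E_i,F_i\otimes_{A_i}A_j)$. This commutes with the colimit over $j$, because $E_i$ is pseudo-coherent and the targets all lie in $\D^{\ge a}$. So the functor is fully faithful.

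Now let $E$ be an object over $A$, and put $c=a-n-2$. Choose a perfect $B\otimes A$-module $Q$ and a map $Q\to E$ with homotopy fiber $K\in\D^{\le c}$. Over $A[x]$ the complex $E$ is represented by projectives in degrees $\ge a-n$, so $\Hom_{A[x]}(E,K[1])=0$. Thus there is an $A[x]$-linear section $\sigma:E\to Q$, whose cone is $K$.

For large $i$, the module $Q$ descends to a perfect $B\otimes A_i$-module $Q_i$, the $A[x]$-module $E$ descends to a perfect $A_i[x]$-module $V_i$, and $\sigma$ descends to $\sigma_i:V_i\to Q_i$. The cone of $\sigma_i$ is pseudo-coherent over $A_i[x]$. After enlarging $i$, this cone lies in $\D^{\le c}$ and $V_i$ has amplitude in $[a,b]$. Indeed, both conditions hold on a quasi-compact open subset of $\spec A_i[x]$ whose preimage in $\spec A[x]$ is everything.

The $B\otimes A_i$-module $E_i=\tau_{\ge a}Q_i$ now has underlying $A_i[x]$-module $V_i$, so it is relatively perfect with amplitude in $[a,b]$. The map $Q\to E_i\otimes_{A_i}A$ has target in $\D^{\ge a}$ and homotopy fiber in $\D^{<a}$. Hence $E_i\otimes_{A_i}A\cong\tau_{\ge a}Q\cong E$.
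\end{proof}

A functor from $R$-algebras to spaces is \emph{limit preserving} if it commutes with filtered colimits. It is \emph{truncated} if, for some $m$, all its values are $m$-truncated.

\begin{cor}\label{C:limit}
In case (A) with $X$ quasi-compact, and in case (B), $\ms D^{[a,b]}$ is a truncated limit preserving fpqc sheaf.
\end{cor}

\begin{proof}
Put $Y=X$ in case (A). Let $E_i$ be relatively perfect over $A_i$. The image of $\supp E_i$ in $|Y_{A_i}|$ is closed and constructible, and its formation commutes with base change. By Noetherian approximation it underlies a finitely presented closed substack. If this substack becomes proper over $A$, it does so over some $A_j$ \cite[Appendix B]{rydh}. Now apply \ref{P:limit}.
\end{proof}

\section{Complexes as modules over a dg algebra}\label{S:modules}

\subsection{Statement of the result}

\begin{thm}\label{T:recognition}
Let $X$ be quasi-compact, separated and pseudo-coherent over $R$. Then $\D(X)$ has a compact generator. For each compact generator $G$ there is an integer $c$ such that the following hold for every $R$-algebra $A$ and every $E\in\D(X_A)$.
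\begin{enumerate}
\item $E$ is relatively perfect with proper support if and only if the $A$-module $\rhom(G,E)$ is perfect.
\item If that module is perfect of Tor-amplitude $[a,b]$, then $E$ has amplitude in $[a-c,b+c]$.
\end{enumerate}
\end{thm}

Here $\rhom(G,E)$ is computed in $\D(X)$. It equals $\rhom_{X_A}(G_A,E)$, and it commutes with base change because $G$ is compact. For proper algebraic spaces, statements of type (1) are due to Ben-Zvi, Nadler and Preygel \cite{bnp}. For proper stacks with finite diagonal, see \cite{hall-li} for the ``only if'' direction. For stacks with finite diagonal, the generator is provided by \cite[Theorem A]{hr}.

\subsection{Preparations}

A separated stack can have abelian varieties as stabilizers. To handle these, we adapt the use of Hilbert schemes by Keel and Mori \cite{km}, with proper covers in place of finite ones.

\begin{lem}\label{L:cover}
Let $X$ be a separated algebraic stack of finite type over $\Z$. There are a representable separated \'etale surjection $W\to X$ of finite type and a proper flat surjection $V\to W$ with $V$ a quasi-affine scheme.
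\end{lem}

\begin{proof}
It suffices to find such a $W$, not necessarily surjective, whose image contains a given closed point $x$. Let $\ms G_x\subset X$ be the residual gerbe, a regular closed substack. Choose a smooth map $U\to X$ with $U$ affine and with $U_x=U\times_X\ms G_x$ nonempty. Let $u$ be a closed point of the regular scheme $U_x$. After shrinking $U$, lift a regular system of parameters at $u$ to functions on $U$, and let $U'$ be their zero scheme.

For any point $\spec k\to\ms G_x$, the fiber $U\times_X\spec k$ is flat over $U_x$. Our functions therefore form a regular sequence on this fiber at the points above $u$. By \cite[11.3.8]{ega}, applied after a smooth base change on $X$, the map $U'\to X$ is flat at $u$. Shrink $U'$ so that it is affine and flat over $X$, with $U'_x=\spec\kappa(u)$. Then $U'\times_X\spec k$ is proper over $\kappa(u)\otimes_\Z k$, because the diagonal of $X$ is proper. Since $\kappa(u)$ is a finite field, this fiber is proper over $k$.

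For an $X$-scheme $T$, let $W(T)$ be the set of open subspaces $Z\subset U'\times_XT$ that are proper and surjective over $T$. As $U'\to X$ is separated, such a $Z$ is also closed. The Hilbert functor of $U'\to X$ is representable and locally of finite presentation over $X$ \cite[Theorem 1.1]{os}, and $W$ is open in it. Indeed, a flat family $Z$ with ideal $I$ is open precisely when $Z\cap\supp I$ is empty, and the image of $Z$ in $T$ is open and closed.

Open subspaces lift uniquely along nilpotent thickenings, so $W\to X$ is \'etale. It is separated because two subspaces $Z_1,Z_2$ agree over an open and closed subset of $T$. Its image contains $x$, as the whole fiber $U'\times_X\spec k$ defines a point of $W$. Replace $W$ by a quasi-compact open neighborhood of that point, and let $V\subset U'\times_XW$ be the universal family. Then $V\to W$ is proper, flat and surjective. Also $V\to U'$ is representable, separated, \'etale and of finite type, so $V$ is quasi-affine.
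\end{proof}

\begin{prop}\label{P:generator}
For $X$ as in \ref{L:cover}, $\D(X)$ has a compact generator, and every closed subset of $|X|$ is the support of a compact object.
\end{prop}

\begin{proof}
A stack is \emph{$1$-crisp} if these two conclusions hold for every stack that is representable, separated, \'etale and quasi-compact over it. By \cite[Theorem C]{hr}, this property descends along representable separated \'etale surjections of finite type. So it suffices to prove it for the stack $W$ of \ref{L:cover}. Each stack over $W$ of the kind just described again has a proper flat cover by a quasi-affine scheme. We are thus reduced to proving the two conclusions when $X$ itself has such a cover $p:V\to X$.

Let $Z\subset|X|$ be closed. Let $P$ be the Koszul complex on finitely many functions cutting out $p^{-1}Z$. Since $p$ is proper and flat, $Q=(p_*P)^\vee$ is perfect, and it is supported in $Z$. By the projection formula,
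\[\rhom(Q,F)=\mathrm R\Gamma(V,P\otimes p^*F).\]
This commutes with sums, so $Q$ is compact. If $F$ is nonzero and supported in $Z$, then $p^*F$ is nonzero and supported in $p^{-1}Z$, so $P\otimes p^*F\ne0$. As $V$ is quasi-affine, it follows that $\rhom(Q,F)\ne0$. Thus $Q$ generates the complexes supported in $Z$. Taking for $F$ the pushforward of the structure sheaf of a field-valued point of $Z$ shows that $\supp Q=Z$. The case $Z=|X|$ gives a generator.
\end{proof}

\subsection{Proof of \ref{T:recognition}}

By \cite[Appendix B]{rydh}, $X$ is the ordinary base change of a separated stack $X_0$ of finite type over a finitely generated subring $R_0\subset R$. The map $X\to X_0$ is affine, so a compact generator $G_0$ of $\D(X_0)$ pulls back to one of $\D(X)$. Any two compact generators generate the same thick subcategory, so we may take this pullback as $G$.

Pushing $E$ forward along $X_A\to(X_0)_A$ changes neither its support nor the $A[x]$-modules $E(U)$, for charts coming from $X_0$. It also identifies $\rhom(G,E)$ with $\rhom(G_0,E)$. By \ref{L:local}(2), we may therefore assume that $R$ is of finite type over $\Z$.

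\emph{Step 1: if $E\in\ms D(A)$, then $\rhom(G,E)$ is perfect.} By \ref{C:limit} we may assume that $A$ is Noetherian. Then $G^\vee\otimes E$ has finitely many nonzero cohomology sheaves, all coherent with proper support. By finiteness of coherent cohomology on proper stacks \cite[Theorem 1.2]{olsson}, each $\ext^i(G,E)$ is a finite $A$-module. As $N$ ranges over ordinary $A$-modules, the complexes $\rhom(G,E)\otimes_AN=\rhom(G,E\otimes_AN)$ lie in a fixed bounded range of degrees. Hence $\rhom(G,E)$ is perfect.

For the remaining steps, assume that $\rhom(G,E)$ is perfect.

\emph{Step 2: $E$ is relatively perfect, and (2) holds.} A surjective chart $U\to X$ with its coordinates defines a representable map
\[\gamma:U\to X\times\A^n.\]
This map is proper, being the graph $U\to X\times_RU$ followed by a closed immersion. It has finite Tor-dimension, being the regular immersion $U\to U\times\A^n$ followed by a smooth map. Hence $K=\gamma_*\ms O_U$ is perfect. Moreover
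\[\rhom(K^\vee,F)=\mathrm R\Gamma(U,\gamma^*F)\qquad\text{for all }F\in\D(X\times\A^n),\]
so $K^\vee$ is compact. If $q:X\times\A^n\to X$ is the projection, it follows that $K^\vee\in\langle q^*G\rangle$.

The exact functor $\rhom(-,q^*E)$ takes values in $A[x]$-modules. It sends $q^*G$ to $\rhom(G,E)\otimes_AA[x]$, and it sends $K^\vee$ to $E(U)$. So $E(U)$ is obtained from the perfect module $\rhom(G,E)\otimes_AA[x]$ by a finite sequence of shifts, cones and summands that does not depend on $A$ or $E$. This proves both claims.

\emph{Step 3: $E$ has proper support.} Since $G$ generates, $E_s\ne0$ if and only if $\rhom(G,E)\otimes_A\kappa(s)\ne0$. So $\supp E$ has closed image in $\spec A$.

Let $Z\subset|X_A|$ be closed with quasi-compact complement. It is the preimage of a closed subset of $|X\times\A^m|$ under some map $R[t_1,\dots,t_m]\to A$. By \ref{P:generator}, $Z=\supp P$ for a perfect complex $P$ on $X_A$. The object $G_A\otimes P^\vee$ is compact, so it lies in $\langle G_A\rangle$, and therefore $\rhom(G,E\otimes P)$ is perfect. By the previous paragraph, $Z\cap\supp E$ has closed image.

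An arbitrary closed $Z$ is a filtered intersection of such sets $Z_\alpha$. The fibers of $X_A$ are quasi-compact, so the image of $Z\cap\supp E$ is the intersection of the images of the $Z_\alpha\cap\supp E$, which is closed. The same argument applies after any base change. Thus $\supp E$ is universally closed over $A$. It is also separated and of finite type, hence proper. \qed

\section{Algebraicity}\label{S:algebraicity}

\subsection{Limits of Artin stacks}

We use the geometric stacks of \cite{tve}, on ordinary $R$-algebras. Let $\ms A$ be the class of those that are \emph{finitely presented}: they are $m$-geometric for some $m$, locally of finite presentation, and quasi-compact together with all their iterated diagonals. This is called ``strongly of finite presentation'' in \cite{tva}. The class $\ms A$ is closed under finite limits. Each member is truncated and admits a smooth surjection from a finitely presented affine scheme. A \emph{higher Artin stack locally of finite presentation} is a stack covered by open substacks in $\ms A$.

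By a \emph{system} we mean an inverse system $(N_i)$ in $\ms A$, indexed by a directed poset in which each element has finitely many predecessors. The transition maps are arbitrary.

\begin{prop}\label{P:factor}
Let $F$ be a truncated limit preserving fpqc sheaf. For every system $(N_i)$ with limit $N$, the map
\[\theta:\varinjlim\map(N_i,F)\to\map(N,F)\]
is an equivalence.
\end{prop}

\begin{proof}
If all the $N_i$ are affine, this is the hypothesis on $F$. In general we construct a system $(U_i)$ of affine schemes over $(N_i)$, by induction on the number of predecessors. Suppose the $U_j$ with $j<i$ have been chosen. Form the finite limits $U_{<i}=\varprojlim_{j<i}U_j$ and $N_{<i}=\varprojlim_{j<i}N_j$, and choose a smooth surjection
\[U_i\to N_i\times_{N_{<i}}U_{<i}\]
with $U_i$ affine of finite presentation. Put $U=\varprojlim U_i$.

Every ring has a faithfully flat extension $A'$ over which every \'etale cover has a section. To construct it, pass to the tensor product of all faithfully flat \'etale algebras, and repeat countably many times. Points with values in $A'$ lift along smooth surjections. Induction over the poset then shows that they lift along $U\to N$ and along each $U_i\to N_i$. So these maps are fpqc-locally surjective.

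Let $U^\bullet$ and $U_i^\bullet$ be their \v Cech nerves. For each $p$, $(U_i^p)$ is a system with limit $U^p$, and
\[\map(N,F)=\tot\map(U^\bullet,F),\qquad \map(N_i,F)=\tot\map(U_i^\bullet,F).\]
Since $F$ is truncated, these totalizations are finite limits, and they commute with the colimit over $i$. Thus each homotopy fiber of $\theta$ has the form $\tot\Phi^\bullet$, where $\Phi^p$ is a homotopy fiber of the map $\theta$ for the system $(U_i^p)$. By the affine case, $\Phi^0$ is contractible.

We now show, by descending induction on $k$, that the fibers of $\theta$ are $k$-truncated for all systems at once. As usual, $(-1)$-truncated means empty or contractible, and $(-2)$-truncated means contractible. The claim holds for large $k$ because $F$ is truncated. Suppose it holds for some $k\ge-1$.
\begin{itemize}
\item If $k=-1$, each $\Phi^p$ receives a map from $\Phi^0$. So each $\Phi^p$ is contractible, and so is $\tot\Phi^\bullet$.
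\item If $k=0$, then $\tot\Phi^\bullet$ is a subset of the one-point set $\Phi^0$.
\item If $k>0$, the same observation applied to $k$-fold loop spaces shows that $\pi_k\tot\Phi^\bullet$ vanishes at every base point.
\end{itemize}
In each case the claim follows for $k-1$. The case $k=-2$ is the proposition.
\end{proof}

\begin{lem}\label{L:retract}
A retract of a member of $\ms A$ belongs to $\ms A$.
\end{lem}

\begin{proof}
A retract of $N$ is the limit of a diagram with single vertex $N$, indexed by the simplicial set $\mathrm{Idem}$. This simplicial set has one nondegenerate simplex in each dimension \cite[\S4.4.5]{htt}. Since $N$ is truncated, the limit can be computed on a sufficiently high skeleton. It is therefore a finite limit of members of $\ms A$.
\end{proof}

\begin{thm}\label{T:criterion}
If a truncated limit preserving fpqc sheaf $F$ is the limit of a system, then $F\in\ms A$.
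\end{thm}

\begin{proof}
By \ref{P:factor}, the identity of $F=\varprojlim N_i$ factors through some $N_i$. Apply \ref{L:retract}.
\end{proof}

For affine schemes this is the familiar characterization of finite presentation \cite[8.14.2]{ega}.

\subsection{Separated morphisms}

Let $\Lambda$ be a dg algebra over $R$, and let $\nu:\Z\to\mathbf N$ be a function with finite support. Let $\ms M_\Lambda^\nu(A)$ be the space of right $\Lambda\otimes_RA$-modules $V$ that are perfect over $A$ and satisfy $\dim H^i(V\otimes_A\kappa(s))\le\nu(i)$ for all $i$ and all $s\in\spec A$. For any perfect $V$, these inequalities define a quasi-compact open subset of $\spec A$.

\begin{lem}\label{L:pro}
For every $\Lambda$, the functor $\ms M_\Lambda^\nu$ is the limit of a system.
\end{lem}

\begin{proof}
Choose a cell model for $\Lambda$. It is free on a well-ordered set of generators, and the differential of each generator involves only earlier ones. Consider the finite sets $J$ of generators that generate a dg subalgebra $\Lambda_J$. They form a directed poset in which each element has finitely many predecessors, and $\Lambda=\varinjlim\Lambda_J$. A module structure on $V$ is an algebra map $\Lambda^{\mathrm{op}}\to\rhom_A(V,V)$, so $\ms M^\nu_\Lambda=\varprojlim\ms M^\nu_{\Lambda_J}$. Each $\Lambda_J$ is homotopically of finite presentation. For such an algebra, \cite[Proposition 3.20]{tva} shows that $\ms M^\nu_{\Lambda_J}$ is geometric and strongly of finite presentation.
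\end{proof}

\begin{thm}\label{T:bounded}
Let $X$ be quasi-compact, separated and pseudo-coherent over $R$, and let $G$ be a compact generator of $\D(X)$. The inequalities $\dim\ext^i(G_s,E_s)\le\nu(i)$ define an open substack $\ms D^\nu\subset\ms D$ that belongs to $\ms A$. These substacks cover $\ms D$.
\end{thm}

\begin{proof}
Put $\Lambda=\rhom(G,G)$. By Morita theory \cite[Theorem 7.1.2.1]{ha}, the functor $\rhom(G,-)$ identifies $\D(X_A)$ with the category of $\Lambda\otimes_RA$-modules, compatibly with base change. By \ref{T:recognition}(1), the $\ms D^\nu$ form an open cover of $\ms D$, and $\ms D^\nu=\ms M^\nu_\Lambda$. By \ref{T:recognition}(2), $\ms D^\nu$ is contained in some $\ms D^{[a,b]}$, where it is defined by a quasi-compact open condition. By \ref{C:limit}, it is a truncated limit preserving fpqc sheaf. Now apply \ref{L:pro} and \ref{T:criterion}.
\end{proof}

\subsection{Stacks with a good moduli space}

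In this subsection we are in case (B), with $S=\spec R$. Near a given point of $\ms D$, we will recover a complex from its pairing with one compact object. This resembles the way Haiman and Sturmfels \cite{hs} recover a graded ideal from finitely many degrees.

The map $\pi$ is universally closed, and $\pi_*$ is $t$-exact and preserves coherence \cite[Remark 3.5 and Theorem 4.16]{alper}. We use two results of Alper, Hall and Rydh \cite[\S\S13--14]{ahr}. First, $\D(X)$ is compactly generated. Second, there is an \'etale surjection $Y'\to Y$, with $Y'$ affine, such that $X'=X\times_YY'$ is the quotient of an affine scheme by some $\mathrm{GL}_r$.

Let $Y'_\bullet$ be the \v Cech nerve of $Y'\to Y$. It consists of affine schemes because $Y$ is separated. Put $X'_p=X\times_YY'_p$, with projections $\pr_j:X'_p\to X'$ for $0\le j\le p$. A vector bundle $\ms E$ on $X'_p$ is compact, and $\rhom(\ms E,-)$ is $t$-exact. On a stack affine over $X'$, every quasi-coherent sheaf of finite type is a quotient of the pullback of a vector bundle on $X'$. Repeatedly killing the top cohomology therefore gives the following.
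\begin{enumerate}
\item[$(*)$] If $E\in\D(X'_A)$ is pseudo-coherent and $m\in\Z$, there are a vector bundle $\ms V$ on $X'$, an object $Q\in\langle\ms V_A\rangle$, and a map $Q\to E$ with cone in $\D^{\le m}$.
\end{enumerate}

\begin{lem}\label{L:gms}
If $E\in\ms D(A)$ and $P\in\D(X)$ is compact, then $\rhom(P,E)$ is a perfect $A$-module.
\end{lem}

\begin{proof}
The complex $\pi_*(P^\vee\otimes E)$ is pseudo-coherent, by $(*)$ and the properties of $\pi_*$ just listed. It has finite amplitude by the projection formula, and its support is contained in $\pi(\supp E)$. So it lies in $\ms D(Y/S)(A)$. Since $\ms O_Y$ is compact, its global sections are perfect by \ref{T:recognition}.
\end{proof}

For a vector bundle $\ms E$ on $X'_p$ and a complex $M$ on $(X'_p)_A$, put
\[L_{\ms E}M=\rhom(\ms E,M)\otimes_{\End(\ms E)}\ms E.\]
The counit $L_{\ms E}M\to M$ is the universal map to $M$ from the localizing subcategory generated by $\ms E_A$. The functor $L_{\ms E}$ preserves $\D^{\le0}$. It commutes with base change in $A$ and with \'etale localization on $(Y'_p)_A$. We apply it to complexes on $X_A$ by first restricting them.

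\begin{prop}\label{P:gms}
In case (B), every field-valued point $E_0\in\ms D(k)$ lies in an open substack that belongs to $\ms A$.
\end{prop}

\begin{proof}
\emph{Step 1: choices.} Let $E_0$ have amplitude in $[a,b]$. Apply $(*)$ to its restriction to $X'_k$, with $m=a-3$, to obtain $\ms V$ and $Q\to E_0$.

Since $\pr_0:X'_1\to X'$ is affine, $\pr_1^*\ms V$ is a quotient, hence a summand, of $\pr_0^*\ms W$ for some vector bundle $\ms W$ on $X'$. Restricting to the diagonal shows that $\ms V$ is a summand of $\ms W$. Put $\ms V_p=\bigoplus_j\pr_j^*\ms V$ on $X'_p$. For every $j$ we have
\begin{equation}\label{E:nest}
\langle\pr_j^*\ms V\rangle\subset\langle\ms V_p\rangle\subset\langle\pr_j^*\ms W\rangle.
\end{equation}

Since $X'\to X$ is affine, there is a compact $P\in\D(X)$ with $\ms W\in\langle P|_{X'}\rangle$. Let $G_Y$ be a compact generator of $\D(Y)$. Put $G=P\otimes\pi^*G_Y$ and $\Lambda=\rhom(G,G)$. Using \ref{L:gms}, choose $\nu$ with $\rhom(G,E_0)\in\ms M^\nu_\Lambda(k)$.

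\emph{Step 2: an open subfunctor $\ms N\subset\ms M^\nu_\Lambda$.} Given $V\in\ms M^\nu_\Lambda(A)$, put $M=V\otimes_\Lambda G\in\D(X_A)$ and $H=\pi_*(P^\vee\otimes M)$. Then $\rhom(G_Y,H)=V$, so $H\in\ms D(Y/S)(A)$ by \ref{T:recognition}. The modules $\rhom(\ms V,M)$ and $\rhom(\ms W,M)$ lie in $\langle H(Y')\rangle$. The algebras $\End(\ms V)$ and $\End(\ms W)$ are finite over $\ms O(Y')$. By \ref{L:local}(1), the complexes $L_{\ms V}M$ and $L_{\ms W}M$ are therefore pseudo-coherent. They vanish away from the preimage of $\supp H$.

Let $\Sigma\subset|X'_A|$ be the complement of the quasi-compact open set on which all of the following hold:
\begin{enumerate}
\item[(i)] $L_{\ms V}M$ lies in $\D^{\le b}$;
\item[(ii)] the fibers of $L_{\ms V}M$ over $\spec A$ have no cohomology in degree $a-1$;
\item[(iii)] the cone of $L_{\ms V}M\to L_{\ms W}M$ lies in $\D^{\le a-2}$.
\end{enumerate}
Put $O=Y'_A\setminus\pi(\Sigma)$. This is a quasi-compact open set whose formation commutes with base change. The complement of its image in $Y_A$ is closed, constructible, and contained in the proper set $\supp H$. Hence surjectivity of $O\to Y_A$ is a quasi-compact open condition on $\spec A$. Let $\ms N$ be the subfunctor it defines.

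\emph{Step 3: a map $\rho:\ms N\to\ms D^{[a,b]}$.} Let $V\in\ms N(A)$, and let $O_\bullet\subset(Y'_\bullet)_A$ be the \v Cech nerve of the \'etale cover $O\to Y_A$. Pullback along the simplicial operators respects the subcategories generated by the $\ms V_p$. By the universal property of $L_{\ms V_p}$, the complexes
\[F_p=(\tau_{\ge a}L_{\ms V_p}M)|_{\pi^{-1}O_p}\]
form a module on the simplicial stack $\pi^{-1}O_\bullet$, functorially in $V$.

To see that this module is cartesian, pull back the map in (iii) along $\pr_j$ and apply $L_{\ms V_p}$. By \eqref{E:nest} we obtain the map $\pr_j^*L_{\ms V}M\to L_{\ms V_p}M$, whose cone therefore lies in $\D^{\le a-2}$ over $O_p$. So $\pr_j^*F_0\to F_p$ is an isomorphism for all $j$ and $p$.

Thus $F_\bullet$ descends to an object $\rho(V)\in\D(X_A)$. By (i), (ii) and \ref{L:gap}, it is relatively perfect, has amplitude in $[a,b]$, and commutes with base change. Its support maps into $\supp H$, so $\rho(V)\in\ms D^{[a,b]}(A)$.

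\emph{Step 4: a neighborhood of $E_0$.} Let $E\in\ms D^{[a,b]}(A)$ and $V=\rhom(G,E)$. The cone of the counit $M\to E$ is killed by $\rhom(G,-)$, hence by $\pi_*(P^\vee\otimes-)$. Therefore $L_{\ms V_p}M=L_{\ms V_p}E$ and $L_{\ms W}M=L_{\ms W}E$. If $V\in\ms N(A)$, the counits $L_{\ms V_p}E\to E$ induce a natural map $\rho(V)\to E$. Let $\ms U\subset\ms D^{[a,b]}$ be the open substack on which $V$ lies in $\ms N$ and this map is an isomorphism.

We claim that $E_0\in\ms U(k)$. Since $L_{\ms V}Q=L_{\ms W}Q=Q$, each of the maps
\[Q\to L_{\ms V}E_0\to L_{\ms W}E_0\to E_0|_{X'_k}\]
has cone in $\D^{\le a-3}$. In particular they are isomorphisms on cohomology in degrees $\ge a-1$. So (i)--(iii) hold everywhere and $\tau_{\ge a}L_{\ms V}E_0=E_0|_{X'_k}$, which proves the claim.

\emph{Step 5: the retraction.} The functor sending $A$ to the set of quasi-compact open subsets of $\spec A$ is a limit preserving fpqc sheaf. By \ref{L:pro} and \ref{P:factor}, $\ms N$ is thus pulled back from a quasi-compact open substack at a finite stage. So $\ms N$ is itself the limit of a system $(N_i)$. By \ref{C:limit} and \ref{P:factor}, $\rho$ factors through some $\rho_i:N_i\to\ms D^{[a,b]}$. The composite
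\[\ms U\to\ms N\to N_i\to\ms D^{[a,b]}\]
is isomorphic to the inclusion. Hence $\ms U$ is a retract of the open substack $\rho_i^{-1}(\ms U)\subset N_i$. This open substack belongs to $\ms A$ because $R$ is Noetherian, and \ref{L:retract} finishes the proof.
\end{proof}

\subsection{Proof of algebraicity}

It remains to treat the gluable locus and its diagonal. The following use of compact generation is modeled on \cite[Theorem D]{hr}.

\begin{lem}\label{L:hom}
Assume (A) with $X$ quasi-compact, or (B). For $E,F\in\ms D(A)$, there is a pseudo-coherent $A$-module $C=C(E,F)$ such that
\[\rhom_{X_A}(E,F\otimes_AN)\cong\rhom_A(C,N),\]
naturally in $N\in\D(A)$.
\end{lem}

\begin{proof}
For compact $P\in\D(X)$ we have $\rhom(P,F\otimes_AN)=\rhom(P,F)\otimes_AN$, and $\rhom(P,F)$ is perfect by \ref{T:recognition} or \ref{L:gms}. Since compact objects generate, the functor $N\mapsto F\otimes_AN$ preserves limits. It therefore has a left adjoint, and we let $C$ be the value of this adjoint on $E$. Taking $N=\Hom_\Z(A,\mathbf Q/\Z)$ shows that $C$ is bounded above.

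Applying \ref{P:limit} to the square-zero extensions $A\oplus N$ shows that each $\ext^i_A(C,-)$ commutes with filtered colimits of ordinary modules. So the top cohomology of $C$ is finitely presented. Map a shifted finite free module onto it. The cone has the same property, and iterating shows that $C$ is pseudo-coherent.
\end{proof}

\begin{thm}\label{T:main}
If $f$ satisfies (A) or (B), then $\ms D(X/S)$ is a higher Artin stack locally of finite presentation over $S$. The substack $\ms D_\gl(X/S)$ is open, and it is an ordinary Artin stack whose diagonal is quasi-affine and of finite presentation.
\end{thm}

\begin{proof}
We may take $S$ affine. In case (A), let $X'\subset X$ be a quasi-compact open substack. A proper closed subset of $X'_A$ is closed in $X_A$, because $f$ is separated. Extension by zero therefore identifies $\ms D(X'/S)$ with the open substack of complexes supported in $X'$. These substacks form a filtered open cover of $\ms D$, so we may assume that $X$ is quasi-compact. The first assertion now follows from \ref{T:bounded} in case (A), and from \ref{P:gms} in case (B).

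Let $E,F\in\ms D(A)$ and $C=C(E,F)$. The space $\ext^{-j}(E_s,F_s)$ is dual to $H^j(C\otimes_A\kappa(s))$. So the set $T^\circ\subset\spec A$ where all negative Ext groups vanish is the quasi-compact open set where $C\in\D^{\le0}$. For $\spec A'\to T^\circ$, the space $\map(E_{A'},F_{A'})$ is the discrete set $\Hom_A(H^0C,A')$. Taking $E=F$, we see that $\ms D_\gl$ is open and $1$-truncated. It is therefore an ordinary Artin stack.

If $E$ is gluable, the map $\isom(E,F)\to\spec A$ factors through $T^\circ$. Over $T^\circ$, the functor of maps $E\to F$ is represented by $\spec\operatorname{Sym}(H^0C)$, which is affine and of finite presentation over $T^\circ$. Inside it, $\isom(E,F)$ is the complement of the image of the support of the universal cone. That image is closed and constructible, so $\isom(E,F)$ is quasi-affine and of finite presentation over $A$.
\end{proof}

The proof also shows that negative self-extensions of a gluable complex vanish after every base change. So for proper flat morphisms of algebraic spaces, $\ms D_\gl$ is Lieblich's stack of universally gluable complexes.

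\subsection{Sharpness}

Lundkvist and Skjelnes \cite{ls}, and Hall and Rydh \cite{hr-hilb}, showed that Hilbert functors of nonseparated morphisms are not algebraic. The same happens for complexes.

\begin{prop}\label{P:converse}
Let $f$ be a quasi-separated pseudo-coherent morphism of algebraic spaces. If $\ms D_\gl(X/S)$ is an Artin stack locally of finite presentation over $S$, then $f$ is separated.
\end{prop}

\begin{proof}
Take $S$ affine. Having amplitude $[0,0]$ and quasi-finite support are open conditions on $\ms D_\gl$. Where they hold, $E$ is a flat sheaf whose support is finite over the base $T$, so its pushforward to $T$ is a vector bundle. Let $\ms L$ be the open substack on which this bundle has rank one. There the closed subspace defined by the annihilator of $E$ maps isomorphically to $T$. Hence $\ms L\cong X^\circ\times B\G_m$, where $X^\circ\subset X$ is the subfunctor of maps $T\to X$ whose graph $T\to X\times_ST$ is a closed immersion. It follows that $X^\circ$ is an algebraic space locally of finite presentation over $S$.

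Whether a graph is a closed immersion is unaffected by nilpotent thickenings of $T$. So the monomorphism $X^\circ\to X$ is \'etale, hence an open immersion. It contains all field-valued points, because a rational point of a quasi-separated algebraic space locally of finite type over a field is a closed immersion. Thus $X^\circ=X$, which says that the diagonal of $f$ is a closed immersion.
\end{proof}

\begin{example}\label{E:diagonal}
Let $g:X\to\mathbf P^2$ be the blowup of the origin of $T=\A^2\subset\mathbf P^2$ over a field, with exceptional curve $D$. Let $E$ be the structure sheaf of the graph of $g$ in $X\times T$, and let $F=E\otimes\ms O_X(D)$. Then $E_t=g^*\ms O_t$. Since $g^*$ is fully faithful, both families are gluable with only scalar endomorphisms. They are isomorphic over $T\setminus\{0\}$. Their fibers at the origin are not isomorphic, as $H^0(E_0)=\ms O_D$ and $H^0(F_0)=\ms O_D(-1)$. Hence $\isom(E,F)=\G_m\times(\A^2\setminus\{0\})$, and the diagonal of $\ms D_\gl$ is not affine.
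\end{example}

\subsection{Applications}

We first extend the theorem of Inaba and Lieblich on simple complexes.

\begin{cor}
Under (A) or (B), the gluable complexes with $\Hom(E_s,E_s)=\kappa(s)$ for all $s$ form an open substack. It is a $\G_m$-gerbe over a relative algebraic space locally of finite presentation over $S$.
\end{cor}

\begin{proof}
The identity of $E$ gives a map $H^0C(E,E)\to A$. If this map is an isomorphism on the fiber at $s$, then it is split surjective near $s$, and so an isomorphism near $s$ by Nakayama's lemma. On the resulting open substack the inertia is $\G_m$, and we rigidify \cite[\S5.1]{acv}.
\end{proof}

In the remaining corollaries, $X$, $G$ and $\Lambda$ are as in \ref{T:bounded} and its proof.

\begin{cor}
A collection of points of $\ms D$ over algebraically closed fields occurs among the fibers of one family over a finitely presented $R$-scheme if and only if the numbers $\dim\ext^i(G,E)$ are bounded by a single finitely supported function of $i$.
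\end{cor}

\begin{proof}
Necessity follows from \ref{T:recognition}(1). For sufficiency, take a smooth affine cover of $\ms D^\nu$.
\end{proof}

The next statement removes the flatness and Noetherian hypotheses from Lim's existence theorem for relatively perfect complexes \cite{lim}.

\begin{cor}
If an $R$-algebra $A$ is complete with respect to an ideal $I$, then $\ms D(A)\to\varprojlim\ms D(A/I^m)$ is an equivalence.
\end{cor}

\begin{proof}
We have $\operatorname{Perf}(A)=\varprojlim\operatorname{Perf}(A/I^m)$ by \cite[Lemma 4.2]{bhatt}. Pass to $\Lambda$-modules in these categories and apply \ref{T:recognition}(1).
\end{proof}

\begin{cor}\label{C:derived}
The functor on simplicial commutative $R$-algebras defined by the same formula as $\ms M^\nu_\Lambda$ is a geometric derived stack. Its truncation is $\ms D^\nu$, and its cotangent complex at $E$ is $C(E,E)[-1]$.
\end{cor}

\begin{proof}
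By \cite[Theorem C.0.9]{tve}, a derived stack with geometric truncation is geometric if it is nilcomplete, is infinitesimally cartesian, and has a bounded above cotangent complex. The first two properties hold for the derived stacks attached to the $\Lambda_J$, which are geometric by \cite{tva}, and they pass to limits.

The derivations at $E$ with values in a connective module $N$ form the space $\map(E,E\otimes_AN[1])$. The first paragraph of the proof of \ref{L:hom} applies to simplicial $A$. It shows that this functor is corepresented by $C(E,E)[-1]$, compatibly with base change. Step 2 of the proof of \ref{T:recognition} also applies, so $E$ is bounded above and has finite Tor-amplitude over $A$. Taking $N=\rhom_\Z(A,\mathbf Q/\Z)$ in the formula of \ref{L:hom} then shows that $C(E,E)$ is bounded above.
\end{proof}

\begin{thebibliography}{99}
\bibitem{acv} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
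\bibitem{alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
\bibitem{ahr} J. Alper, J. Hall and D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162. Section numbers refer to the version in which compact generation is Proposition 14.1.
\bibitem{bnp} D. Ben-Zvi, D. Nadler and A. Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).
\bibitem{bhatt} B. Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016).
\bibitem{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem{hs} M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004).
\bibitem{hall} J. Hall, \emph{Openness of versality via coherent functors}, J. Reine Angew. Math. 722 (2017).
\bibitem{hall-li} J. Hall and O. Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.
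\bibitem{hr-hilb} J. Hall and D. Rydh, \emph{The Hilbert stack}, Adv. Math. 253 (2014).
\bibitem{hr} J. Hall and D. Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017).
\bibitem{hlp} D. Halpern-Leistner and A. Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).
\bibitem{inaba} M. Inaba, \emph{Toward a definition of moduli of complexes of coherent sheaves on a projective scheme}, J. Math. Kyoto Univ. 42 (2002).
\bibitem{km} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997).
\bibitem{lieblich} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem{lim} D. B. Lim, \emph{Grothendieck's existence theorem for relatively perfect complexes on algebraic stacks}, arXiv:1907.05025.
\bibitem{lowrey} P. Lowrey, \emph{The moduli stack and motivic Hall algebra for the bounded derived category}, arXiv:1110.5117.
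\bibitem{ls} C. Lundkvist and R. Skjelnes, \emph{Non-effective deformations of Grothendieck's Hilbert functor}, Math. Z. 258 (2008).
\bibitem{htt} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, 2009.
\bibitem{ha} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{olsson} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005).
\bibitem{os} M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003).
\bibitem{rydh} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra 422 (2015).
\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{tva} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem{tve} B. To\"en and G. Vezzosi, \emph{Homotopical algebraic geometry II}, Mem. Amer. Math. Soc. 193 (2008).
\end{thebibliography}

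\end{document}
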